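\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\def\pr{\textup{P}}
\def\ex{\textup{E}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\bx{\mathbf x}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Random $k$-optimal tours]{On random $k$-optimal traveling salesman tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the edges of the complete graph on $n$ vertices have independent lengths, uniform on $[0,1]$. A tour is $k$-optimal if it cannot be shortened by exchanging at most $k$ edges. Bodo Manthey and Jesse van Rhijn conjectured that the expected number of $2$-optimal tours is $O(\sqrt{n!})$. Christian Engels and Manthey showed that the expected approximation ratio of the worst such tour is $O(n^{1/2}\log^{3/2}n)$. We find the asymptotics of both quantities for every fixed $k\ge 2$. The number of $k$-optimal tours is $(c_k+o(1))^n(n!)^{1/k}$, in expectation and with high probability. Here $c_2\approx 0.5976$, so the conjecture holds. The longest $k$-optimal tour has length asymptotic to $b_k(n\log n)^{1/k}$, with $b_k$ explicit. In particular, the expected approximation ratio of $2$-opt is asymptotic to $(0.346\ldots)\sqrt{n\log n}$.
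\end{abstract}

\maketitle

\section{Introduction and main results}

Suppose that a salesman has to visit $n$ cities, and that the $\binom n2$ distances $X_e$ between them are independent and uniform on $[0,1]$. A tour is a Hamilton cycle of the complete graph $K_n$. It is called $k$-optimal if no tour sharing at least $n-k$ edges with it is shorter. The $k$-opt heuristic, which goes back to G.~A. Croes \cite{Cro} and Shen Lin \cite{Lin}, makes profitable exchanges of at most $k$ edges for as long as it can. Its possible outputs are exactly the $k$-optimal tours. How many of them are there, and how bad can they be?

Let $S_n$ be the number of $k$-optimal tours, $W_n$ the largest of their lengths, and $L_n$ the length of a shortest tour. Then $W_n/L_n$ is the approximation ratio of $k$-opt on the given instance. The denominator is well understood: Johan W\"astlund \cite{Was} proved that $L_n$ converges in probability to a constant $L^*=2.0415\ldots$.

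For metric and geometric instances the approximation ratio has been studied extensively, see for instance \cite{ChaKarTov}, \cite{EngRogVoc}, \cite{HouZaiZho}. Much less is known about independent distances. In 2009 Christian Engels and Bodo Manthey \cite{EngMan} proved that $\ex[W_n/L_n]=O(n^{1/2}\log^{3/2}n)$ for $k=2$. Fifteen years later Manthey and Jesse van Rhijn \cite{ManRhi} took up the counting problem. For $k=2$ and $n-1$ a power of two, they proved that $\ex[S_n]=O(1.2098^n\sqrt{n!})$. On the strength of numerical experiments they conjectured that $\ex[S_n]=O(\sqrt{n!})$. We are not aware of a matching lower bound for either quantity, or of analogous results for $k\ge 3$.

Our starting point is Boris Pittel's study \cite{Pit} of exchange-stable matchings, those in which no two members want to swap partners. Following Donald Knuth's treatment of stable marriages \cite{Knu}, Pittel conditioned on the values $x_1,\dots,x_n$ that the members attach to their own partners. The possible swaps then become independent rare events. The probability of stability becomes an integral of an explicit symmetric function of the $x_i$, and pairs of matchings can be treated according to their overlap. A $k$-optimal tour is also a structure with no profitable exchange, and we apply the same idea to it. Manthey and van Rhijn also conditioned on the lengths of the tour edges, but they kept only a family of exchanges that are exactly independent. We keep essentially all the exchanges, and show that their dependence is too weak to matter.

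To state the results, fix $k\ge 2$. Remove $k$ pairwise disjoint edges from a tour. Let $a_k$ be the number of ways to complete the remaining paths to a tour by $k$ new edges, so that the removed edges and the new edges together form a single cycle. These are the sequential moves of the local search literature \cite{Hel}; $a_2=1$, $a_3=4$, $a_4=20$. Set
\begin{equation}\label{defb}
\alpha=\frac{a_k}{(k!)^2},\qquad b_k=\bigl(\alpha k^{k+1}\bigr)^{-1/k},\qquad \ell_n=b_k(n\log n)^{1/k}.
\end{equation}
For a distribution $f$ on $[0,\infty)$, let $Q(f)=\ex[(\xi_1+\cdots+\xi_k)^k]$, where the $\xi_i$ are independent with distribution $f$. For a density $f$, let $h(f)=-\int f\log f$. Define
\begin{equation}\label{defc}
\Phi(f)=h(f)-\alpha Q(f),\qquad \Lambda=\sup_f\Phi(f),\qquad c_k=e^{\Lambda-1+1/k},
\end{equation}
the supremum being over bounded densities with bounded support. If $f$ has mean $m$, then $h(f)\le 1+\log m$ and $Q(f)\ge (km)^k$. It follows that $0<c_k\le b_k$.

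We prove (Theorem \ref{count}) that
\[
S_n=(c_k+o(1))^n\,(n!)^{1/k}
\]
with high probability (w.h.p.), that is, with probability tending to $1$, and that the same formula holds for $\ex[S_n]$. For $k=2$ we solve the variational problem (Theorem \ref{two}) and find $c_2\approx 0.5976$. So the conjecture of Manthey and van Rhijn is true, with an exponential margin. Moreover, w.h.p. almost all $2$-optimal tours have length close to $0.612\sqrt n$.

The worst local optima are longer. We prove (Theorem \ref{worst}) that $W_n/\ell_n\to 1$ in probability, and that
\[
\ex\Bigl[\frac{W_n}{L_n}\Bigr]\sim \frac{b_k}{L^*}\,(n\log n)^{1/k};\qquad b_2=2^{-1/2},\quad b_3=9^{-1/3}.
\]
We also count the local optima at the intermediate levels. Let $S_n(t)$ be the number of $k$-optimal tours of length at least $t\ell_n$. Then, for $0<t<1$, w.h.p. $S_n(t)=(n!)^{(1-t^k)/k+o(1)}$. All these results concern the set of local optima. They do not say which of them a particular starting tour and pivoting rule will lead to.

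The upper bounds come from the integral, in Sections 2 and 3. The lower bounds take more work. Our second moment estimate has an error factor $e^{o(n)}$, and the existence of a long local optimum is not a monotone property of the distances. In Section 4 we first restore monotonicity by an edge-by-edge comparison, modeled on a coupling of Colin McDiarmid \cite{McD}. We then use the second moment estimate to show that an instance can be given many solutions by a small repair, and that the available repairs are well spread out. By a theorem of Keith Frankston, Jeff Kahn, Bhargav Narayanan and Jinyoung Park \cite{FKNP}, a slight random perturbation carries out one of them. The passage from a solution to a small fragment of it comes from \cite{ALWZ} and \cite{FKNP}. Its formulation by planting is due to Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}, after Achlioptas and Coja-Oghlan \cite{AchCoj}. Section 5 puts the bounds together.

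\section{Basic identities and bounds}

{\bf Notations.} Throughout, $k$ is fixed and $n$ is large. Implied constants may depend on $k$ and on any parameter declared fixed. The edge set of $K_n$ is $\mathcal E$. For an array $Y$ indexed by edges we write $Y(A)=\sum_{e\in A}Y_e$. An {\it ordering\/} is a bijection $\sigma:\mathbb Z_n\to[n]$. It determines the edges $e_i(\sigma)=\{\sigma(i),\sigma(i+1)\}$ and the tour $T_\sigma$ formed by them. Each tour arises from $2n$ orderings, and we call $\sigma$ $k$-optimal if $T_\sigma$ is. The natural unit of length for an edge will be
\[
u:=n^{1/k-1}.
\]

For a uniformly random ordering $\sigma$ and any $J\subseteq\mathcal E$,
\begin{equation}\label{tourspread}
\pr(J\subseteq T_\sigma)\le (6/n)^{|J|}.
\end{equation}
Indeed, if $J$ consists of $j<n$ edges forming $c\ge1$ disjoint paths, the probability is $2^c(n-j-1)!/(n-1)!\le (2e/(n-1))^j$. If $J$ is a tour it is $2/(n-1)!$, and for every other nonempty $J$ it is zero.

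\subsection{Circuits of a tour}

The {\it chords\/} of a tour $T$ are the edges outside $T$. For $2\le l\le k$, an {\it $l$-circuit\/} of $T$ is a pair $\gamma=(R,C)$, where $R$ is a set of $l$ edges of $T$, $C$ is a set of $l$ chords, and $R\cup C$ can be traversed as a closed trail that alternates between $R$ and $C$. Every vertex has the same degree in $R$ as in $C$. A circuit is
\begin{itemize}
\item {\it minor\/} if $l<k$, or if $R$ is not a matching;
\item {\it regular\/} if $l=k$, $R$ is a matching, and $(T\setminus R)\cup C$ is a tour.
\end{itemize}
Some circuits are of neither kind. A regular circuit of $T$ is determined by $C$, since a union of disjoint paths has at most one perfect matching.

Each matching $R\subset T$ of size $k$ belongs to exactly $a_k$ regular circuits. To see that $a_k\ge 1$, take the three perfect matchings of $\mathbb Z_{2k-1}\cup\{\infty\}$ that pair $i$ with $\infty$ and $i+j$ with $i-j$, for $i=0,1,2$. Any two of them form a single cycle, because $2k-1$ is odd. So they can serve as $R$, as the pairs of ends of the paths of $T\setminus R$, and as $C$.

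\begin{Lemma}\label{circ}
Let $T$ and $T'$ be tours.

{\rm(a)} There are $O(1)$ circuits of $T$ with a given $R$, or with a given $C$. There are $O(n^l)$ $l$-circuits, and $O(n^{k-1})$ minor $k$-circuits.

{\rm(b)} Let $\theta\ge 1/n$ and $\rho=(n\theta)^{k-1}/n$. If $A\subset\mathcal E$ and $|A|\le k(k+1)$, then
\[
\sum\theta^{|C\setminus A|}=O(\rho),
\]
the sum being over the circuits of $T$ with $C\cap A\ne\emptyset$ and $C\not\subseteq A$.

{\rm(c)} There are $O(n^{k-1})$ $k$-circuits $(R',C)$ of $T'$ such that $R'\not\subseteq T$ and $C$ is also the chord set of a circuit of $T$.
\end{Lemma}

\begin{proof}
(a) The sets $R$ and $C$ cover the same vertices, at most $2k$ of them. So it suffices to count the sets $R$.

(b) Suppose that $|C|=l$ and $|C\cap A|=i$, where $1\le i<l$. Along the trail these $i$ chords have at least $i+1$ neighbors in $R$. Each such neighbor touches an edge of $A$, so it can be chosen in $O(1)$ ways. Hence there are $O(n^{l-i-1})$ such circuits, and they contribute $O((n\theta)^{l-i}/n)=O(\rho)$.

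(c) By (a) we may assume that $R'$ is a matching. If $(R,C)$ is a circuit of $T$, then $R$ and $R'$ are different perfect matchings of the same $2k$ vertices. So $R\cup R'$ has at most $k-1$ components. It is a subgraph of $T\cup T'$, whose degrees are at most $4$, and therefore each component can be chosen in $O(n)$ ways.
\end{proof}

We will use Janson's inequality in the general form due to Riordan and Warnke \cite[Theorem 1]{RioWar}. Let $A_i$ be decreasing events determined by independent random variables. Let $V$ be the number of them that occur, $m=\ex[V]$, and $\Delta=\sum\pr(A_i\cap A_j)$, summed over the ordered pairs $i\ne j$ of dependent events. Then
\begin{equation}\label{janson}
\pr(V=0)\le\exp\Bigl(-\frac{m^2}{m+\Delta}\Bigr).
\end{equation}

\begin{Lemma}\label{avoid}
Let $Y_e$, $e\in\mathcal E$, be independent and uniform on $[0,\la]$. Let $1/n\le\theta\le1$ and $\rho=(n\theta)^{k-1}/n$. Take a family of regular circuits $\gamma=(R,C)$ of one or two tours, with distinct chord sets, and thresholds $y_\gamma\in[0,\la\theta]$. Let $V$ be the number of these circuits with $Y(C)<y_\gamma$. Then $m:=\ex[V]=\sum_\gamma (y_\gamma/\la)^k/k!$, and
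\[
\textup{Var}(V)\le m(1+O(\rho)),\qquad \pr(V=0)\le\exp\Bigl(-\frac{m}{1+O(\rho)}\Bigr).
\]
\end{Lemma}

\begin{proof}
The formula for $m$ is the volume of a simplex. The events $A_\gamma=\{Y(C)<y_\gamma\}$ are decreasing, and $A_\gamma$, $A_{\gamma'}$ are independent when $C\cap C'=\emptyset$. In any case $\pr(A_\gamma\cap A_{\gamma'})\le\pr(A_\gamma)\theta^{|C'\setminus C|}$. So $\Delta=O(m\rho)$ by Lemma \ref{circ}(b). Now use \eqref{janson} and $\textup{Var}(V)\le m+\Delta$.
\end{proof}

\subsection{An integral for $\ex[S_n]$}

For $\bx\in[0,\infty)^n$ define
\[
U(\bx)=\alpha\sum_{i_1,\dots,i_k\in\mathbb Z_n}(x_{i_1}+\cdots+x_{i_k})^k.
\]
By Jensen's inequality, and by dropping all but the first summand in the parentheses, respectively,
\begin{equation}\label{Ulower}
U(\bx)\ge\alpha\Bigl(k\sum_i x_i\Bigr)^k,\qquad U(\bx)\ge\alpha n^{k-1}\sum_i x_i^k.
\end{equation}
The first bound is an equality for constant vectors. The length $\ell_n$ was defined so that
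\begin{equation}\label{elln}
\alpha(k\ell_n)^k=\frac nk\log n.
\end{equation}
Given $\sigma$, attach $x_i$ to the edge $e_i(\sigma)$. Then
\begin{equation}\label{regsum}
\sum_{(R,C)\text{ regular}}\frac{x(R)^k}{k!}=\bigl(1+O(n^{-1})\bigr)U(\bx).
\end{equation}
Indeed, the left side is the part of $U(\bx)$ coming from the $k$-tuples with no two indices equal or cyclically adjacent. The other tuples contribute $O(n^{k-2}\sum_i x_i^k)$, which is $O(U(\bx)/n)$ by \eqref{Ulower}.

Let $P(\bx)$ be the probability that $\sigma$ is $k$-optimal, given that $X_{e_i(\sigma)}=x_i$ for all $i$. It does not depend on $\sigma$, and it is nonincreasing in each $x_i$. Put
\[
z_0:=u\log^2 n.
\]

\begin{Lemma}\label{integral}
We have
\[
\ex[S_n]=\frac{(n-1)!}{2}\idotsint\limits_{\bx\in[0,1]^n}P(\bx)\,d\bx,
\]
and $P(\bx)\le\exp(-U(\bx)+o(n))$ uniformly for $\max_i x_i\le 2z_0$.
\end{Lemma}

\begin{proof}
The identity holds because there are $(n-1)!/2$ tours. A $k$-optimal tour has no regular circuit with $X(C)<x(R)$. Apply Lemma \ref{avoid} with $\la=1$, $\theta=2kz_0$, $y_\gamma=x(R)$, and use \eqref{regsum}. The error in the exponent is $o(n)$, since $\rho=n^{-1/k+o(1)}$ and $U(\bx)\le n^{1+o(1)}$.
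\end{proof}

{\bf Note.} For $k=2$ we have $U(\bx)=\frac12 s^2+\frac n2\sum_i x_i^2$, where $s=\sum_i x_i$. The first term is the exponent that governs the integrals in \cite{Pit}. Here the second term is of the same order as the first. It changes the typical distribution of the $x_i$, which is why an entropy appears in \eqref{defc}.

\section{Estimates of the integral}

\subsection{Reduction to a grid}

We first show that long edges add little to the length of a $k$-optimal tour.

\begin{Lemma}\label{long}
There is an event $\mathcal G_n$, with $\pr(\mathcal G_n)\ge 1-e^{-n}$, on which the edges of length at least $z_0$ in any $k$-optimal tour have total length $O(n^{1/k}/\log n)$.
\end{Lemma}

\begin{proof}
Let $z=2^iz_0\le 1$, $i\ge0$. Take a tour $T$ and a set $J$ of $j\ge1$ of its edges. Condition on the lengths of the edges of $T$, and suppose that those in $J$ are at least $z$. There are $\Theta(jn^{k-1})$ regular circuits with $R\cap J\ne\emptyset$. If $T$ is $k$-optimal, none of them has $X(C)<z$. By Lemma \ref{avoid} with $\theta=z$, the probability of this is at most
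\[
\exp\Bigl(-\frac{c\,jn^{k-1}z^k}{1+n^{k-2}z^{k-1}}\Bigr)=\exp\Bigl(-\frac{c\,jz}{u(u/z)^{k-1}+1/n}\Bigr),
\]
where $c>0$ is a constant. This is at most $n^{-3n}$ as soon as
\[
jz\ge 3c^{-1}\bigl(2^{-i}n^{1/k}/\log n+\log n\bigr).
\]
There are $O(n!\,2^n\log n)$ choices of $T$, $J$ and $i$. So with probability at least $1-e^{-n}$, for every $k$-optimal tour and every $i$, the edges with lengths in $[z,2z)$ have total length $O(2^{-i}n^{1/k}/\log n+\log n)$. Sum over the $O(\log n)$ values of $i$.
\end{proof}

Fix $\delta\in(0,1]$. For the rest of this section let $p=\delta u$ and $r=\lceil z_0/p\rceil$. The {\it profile\/} of an ordering with edge lengths $x_i$ is the vector $\hat\bx$ given by
\[
\hat x_i=p\min\{\lfloor x_i/p\rfloor,\,r\}.
\]
On $\mathcal G_n$, every $k$-optimal ordering satisfies
\begin{equation}\label{round}
0\le\sum_i x_i-\sum_i\hat x_i\le(\delta+o(1))\,n^{1/k}.
\end{equation}
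Call a profile {\it tame\/} if at most $n/\log^2n$ of its components equal $rp$.

\begin{Lemma}\label{cells}
The expected number of $k$-optimal orderings whose profile is not tame is at most $e^{-n}$. The expected number of those with a given tame profile $\hat\bx$ is at most $n!\,p^n\exp(-U(\hat\bx)+o(n))$, uniformly in $\hat\bx$.
\end{Lemma}

\begin{proof}
By monotonicity and Lemma \ref{integral}, $P(\bx)\le P(\hat\bx)\le\exp(-U(\hat\bx)+o(n))$. If $\hat\bx$ is not tame, then \eqref{Ulower} gives $U(\hat\bx)\ge\alpha n\log^{2k-2}n$, which outweighs $\log n!$. If $\hat\bx$ is tame, the set of $\bx$ with this profile has volume at most $p^{n-n/\log^2n}=p^ne^{o(n)}$.
\end{proof}

\subsection{Upper bounds for $S_n$ and $S_n(t)$}

The {\it type\/} of a profile is the empirical distribution $\pi$ of the numbers $\hat x_i/u\in\{0,\delta,\dots,r\delta\}$. There are at most $(n+1)^{r+1}=e^{o(n)}$ types. Let $f_\pi$ be the density of $\xi+\xi'$, where $\xi$ has distribution $\pi$, and $\xi'$ is independent of $\xi$ and uniform on $[0,\delta]$. Given $\eps\in(0,1/2)$, let $g_\pi$ be the density of $(1-\eps)^{1/k}(\xi+\xi')$.

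\begin{Lemma}\label{types}
For each $\eps\in(0,1/2)$ there is $\delta\le\eps$ such that, for large $n$ and every type $\pi$, the expected number of $k$-optimal orderings with a tame profile of type $\pi$ is at most
\[
n!\,u^n\exp\bigl(n[\Phi(g_\pi)+O(\eps)]\bigr).
\]
The implied constant depends only on $k$.
\end{Lemma}

\begin{proof}
Let $\mathcal H(\pi)$ be the Shannon entropy of $\pi$. There are at most $e^{n\mathcal H(\pi)}$ profiles of type $\pi$, and each has $U(\hat\bx)=n\alpha Q(\pi)$. Also
\[
\mathcal H(\pi)+\log\delta=h(f_\pi)=h(g_\pi)+O(\eps).
\]
By Minkowski's inequality $Q(f_\pi)^{1/k}\le Q(\pi)^{1/k}+k\delta$. So if $\delta$ is small in terms of $\eps$ and $k$, then
\[
Q(\pi)\ge(1-\eps)Q(f_\pi)-\eps=Q(g_\pi)-\eps.
\]
The claim now follows from Lemma \ref{cells}.
\end{proof}

By Stirling's formula,
\begin{equation}\label{stirling}
n!\,u^ne^{n\Lambda+o(n)}=(c_k+o(1))^n(n!)^{1/k}.
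\end{equation}

\begin{Corollary}\label{upper}
We have $\ex[S_n]\le(c_k+o(1))^n(n!)^{1/k}$. For fixed $t>0$,
\[
\ex\bigl[S_n(t);\,\mathcal G_n\bigr]\le (n!)^{(1-t^k)/k+o(1)}+e^{-n}.
\]
\end{Corollary}

\begin{proof}
For the first bound, sum Lemma \ref{types} over the types, use $\Phi(g_\pi)\le\Lambda$, and let $\eps\to0$. For the second, take $\delta=1$. On $\mathcal G_n$, a $k$-optimal ordering of length at least $t\ell_n$ has $\sum_i\hat x_i\ge(t-o(1))\ell_n$, by \eqref{round}. Then $U(\hat\bx)\ge(t^k-o(1))\frac nk\log n$, by \eqref{Ulower} and \eqref{elln}. There are only $(r+1)^n=e^{O(n\log\log n)}$ profiles, and $n!\,u^n=(n!)^{1/k+o(1)}$. Apply Lemma \ref{cells}.
\end{proof}

\section{Estimates for tours with prescribed edge lengths}

We now show that the count suggested by Lemma \ref{cells} is attained by almost all instances. Fix an integer $r\ge1$ and numbers $\delta>0$, $\eta\in(0,1)$. Suppose that
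\begin{equation}\label{range}
\tau=(1-\eta)\frac{\ell_n}{n},\qquad \delta u\le p\le\frac{\tau}{r},\qquad \bx\in\{p,2p,\dots,rp\}^n.
\end{equation}
Let $N(\bx)$ be the number of $k$-optimal orderings $\sigma$ such that $X_{e_i(\sigma)}\in(x_i-p,\,x_i]$ for all $i$.

\begin{Theorem}\label{main}
With probability $1-o(1)$,
\[
N(\bx)\ge n!\,p^n\exp\bigl(-U(\bx)-o(n)\bigr).
\]
Both error terms are uniform over $p$ and $\bx$ satisfying \eqref{range}.
\end{Theorem}

The proof occupies the whole section, and every estimate in it is uniform over $p$ and $\bx$. We use the parameters
\begin{gather*}
\zeta=\log^{-2}n,\qquad \la=(1-\zeta)(1-\tau),\qquad p_1=(1-\zeta)p,\\
\theta=\frac{k\tau}{\la},\qquad d=n\theta,\qquad\rho=\frac{d^{k-1}}{n},\qquad\kappa=\frac1{8k}.
\end{gather*}
Thus
\begin{equation}\label{orders}
d^k=\Theta(n\log n),\qquad d=n^{8\kappa+o(1)},\qquad\rho=n^{-8\kappa+o(1)},\qquad U(\bx)=O(n\log n).
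\end{equation}

\subsection{Separating the two roles of an edge}

A tour needs its own edges to have the prescribed small lengths, and its chords to be long. We record these two demands separately. A {\it system\/} is a pair $(H,Y)$, where $H\subseteq\mathcal E\times[r]$ is a set of labeled edges and $Y\in[0,\infty]^{\mathcal E}$. For an ordering $\sigma$ put
\[
F(\sigma)=\{(e_i(\sigma),\,x_i/p):\ i\in\mathbb Z_n\}.
\]
Set $y_\gamma=x(R)$ for the regular circuits of $T_\sigma$, and $y_\gamma=k\tau$ for the minor ones. In both cases $y_\gamma\le k\tau$. Call $\sigma$ a {\it solution\/} of the system if
\[
F(\sigma)\subseteq H,\quad\text{and}\quad Y(C)\ge y_\gamma\ \text{ for all regular and minor circuits of }T_\sigma.
\]
Let $Z(H,Y)$ be the number of solutions. It is nondecreasing in both $H$ and $Y$.

The actual distances give the system $(H_X,X)$, where $(e,i)\in H_X$ means that $X_e\in((i-1)p,\,ip]$. We compare it with a system $(\widetilde H,\widetilde Y)$ in which all choices are independent. Each labeled edge belongs to $\widetilde H$ with probability $p$. Each $\widetilde Y_e$ is $\infty$ with probability $\zeta$, and is otherwise uniform on $[0,\la]$. Thus $\pr(\widetilde Y_e<t)=t/(1-\tau)$ for $0\le t\le k\tau$.

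\begin{Lemma}\label{decouple}
We have $N(\bx)\ge Z(H_X,X)$. For $0<z<1$,
\[
\ex\bigl[z^{Z(H_X,X)}\bigr]\le\ex\bigl[z^{Z(\widetilde H,\widetilde Y)}\bigr].
\]
\end{Lemma}

\begin{proof}
Let $\sigma$ be a solution of $(H_X,X)$. Its edge lengths lie in the prescribed intervals. Suppose that $T'$ is a shorter tour, with $R=T_\sigma\setminus T'$ and $C=T'\setminus T_\sigma$ of size at most $k$. Then $X(C)<X(R)\le x(R)\le k\tau$. Every vertex has the same degree in $R$ as in $C$, so $R\cup C$ splits into circuits. None of them is minor, since $X(C)<k\tau$. Hence $(R,C)$ is a single regular circuit, and $X(C)<x(R)$ is a contradiction. This proves the first claim.

Note that $\ex[z^Z]$ is the probability that there is no solution in a random set containing each ordering independently with probability $1-z$. So it is enough to prove, for a fixed set $\mathcal A$ of orderings, that the probability of {\it failure\/} (no solution in $\mathcal A$) is no larger for $(H_X,X)$ than for $(\widetilde H,\widetilde Y)$. In both systems the data at different edges are independent. We pass from the first system to the second one edge at a time. Consider the step at an edge $e$, and condition on the data at all the other edges.

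The orderings whose tours contain $e$ do not depend on $Y_e$. So there is a set $I\subseteq[r]$ such that one of them in $\mathcal A$ is a solution exactly when $(e,i)\in H$ for some $i\in I$. The remaining orderings in $\mathcal A$ do not depend on the labels of $e$, and there are two cases. If none of them is a solution for any value of $Y_e$, then the failure probabilities before and after the step are
\[
1-|I|p\le(1-p)^{|I|}.
\]
Otherwise there is $t\in[0,k\tau]$ such that one of them is a solution exactly when $Y_e\ge t$. Then the failure probability is at most $t$ before the step. After the step it is
\[
(1-p)^{|I|}\frac{t}{1-\tau}\ge\frac{1-rp}{1-\tau}\,t\ge t.\qedhere
\]
\end{proof}

We expose the independent system in two rounds. From now on $(H,Y)$ denotes the {\it first-round system\/}: each labeled edge is in $H$ with probability $p_1$, each $Y_e$ is uniform on $[0,\la]$, and all choices are independent. For $A\subseteq\mathcal E\times[r]$ and $B\subseteq\mathcal E$, let $Z[A,B]$ be the number of solutions after we add $A$ to $H$ and reset $Y_e=\infty$ for $e\in B$.

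In the second round, independently of everything else, each labeled edge enters $A$ with probability $\zeta p$, and each edge enters $B$ with probability at most $\zeta$. By monotonicity, $Z(\widetilde H,\widetilde Y)$ stochastically dominates the resulting $Z[A,B]$. We will find $M'=n!\,p^ne^{-U(\bx)-o(n)}$ such that
\begin{equation}\label{goal}
Z[A,B]\ge M'\quad\text{w.h.p.}
\end{equation}
This implies Theorem \ref{main}, since Lemma \ref{decouple} with $z=e^{-n/M'}$ gives
\[
\pr\bigl(N(\bx)\le M'/n\bigr)\le e\,\ex\bigl[z^{Z(\widetilde H,\widetilde Y)}\bigr]\le e\bigl(o(1)+e^{-n}\bigr).
\]

\subsection{Pairs of solutions}

By \eqref{regsum} and \eqref{orders},
\begin{equation}\label{mu}
\mu:=\sum_{(R,C)\text{ regular}}\frac{(x(R)/\la)^k}{k!}=U(\bx)+o(n).
\end{equation}
This sum is the same for all orderings. Let $P(\sigma,\sigma')$ be the probability that both $\sigma$ and $\sigma'$ solve the first-round system. Call $\sigma$ and $\sigma'$ {\it close\/} if $|T_\sigma\cap T_{\sigma'}|\ge n^{1-3\kappa}$, and {\it distant\/} otherwise.

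\begin{Lemma}\label{pairs}
For every $\sigma$,
\[
\sum_{\sigma'\textup{ close to }\sigma}P(\sigma,\sigma')\le n!\,p_1^{2n}\exp\bigl(-2\mu-\tfrac12n^{1-3\kappa}\bigr).
\]
\end{Lemma}

\begin{proof}
Suppose that the two tours share $j=vn$ edges. Then $F(\sigma)\cup F(\sigma')\subseteq H$ with probability at most $p_1^{2n-j}$. Apply Lemma \ref{avoid} to the regular circuits of both tours, omitting those of $T_{\sigma'}$ whose chord sets already occur among those of $T_\sigma$. By Lemma \ref{circ}(c), at most $a_k\binom jk+O(n^{k-1})$ circuits are omitted. Each would have contributed at most $\theta^k/k!$ to the mean. By \eqref{elln},
\[
a_k\binom jk\frac{\theta^k}{k!}\le\alpha(j\theta)^k=\Bigl(\frac{1-\eta}{\la}\Bigr)^kv^k\,\frac nk\log n\le(1-\eta)v^k\,\frac nk\log n.
\]
Both $n^{k-1}\theta^k$ and $\mu\rho$ are $o(n^{1-4\kappa})$. Therefore
\[
P(\sigma,\sigma')\le p_1^{2n-j}\exp\Bigl(-2\mu+(1-\eta)v^k\,\frac nk\log n+n^{1-4\kappa}\Bigr).
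\]
By \eqref{tourspread}, the number of $\sigma'$ with this overlap is at most $n!\binom nj(6/n)^j\le n!\,(6e/j)^j$. Together they contribute at most
\[
n!\,p_1^{2n}\exp\bigl(-2\mu+n^{1-4\kappa}\bigr)\Bigl[\frac{6e}{v\,np_1}\,n^{(1-\eta)v^{k-1}/k}\Bigr]^j.
\]
Here $np_1\ge\delta n^{1/k}/2$. So the expression in square brackets is $O(n^{-\eta/k}\log n)$ for $v\ge1/\log n$, and it is $O(n^{-5\kappa})$ for $n^{-3\kappa}\le v\le1/\log n$. In both cases it is below $1/e$. Sum over $j\ge n^{1-3\kappa}$.
\end{proof}

\subsection{The graph of light edges}

Let $G=\{e:Y_e<k\tau\}$. This is a binomial random graph with edge probability $\theta$. Call a circuit {\it light\/} if $C\subseteq G$. Only light circuits can violate the condition $Y(C)\ge y_\gamma$.

For a graph $G'$, let $\Gamma_{G'}(\sigma)$ be the set of edges $e$ such that $T_\sigma$ has a circuit with $e\in C$ and $C\setminus\{e\}\subseteq G'$. The ends of such an edge are joined by an alternating trail with at most $k-1$ chords, all in $G'$. Suppose that the degrees of $G'$ are at most $2d$. Growing the trail from a given vertex, or from a given chord, we see that
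\begin{equation}\label{gammadeg}
\begin{gathered}
\text{every vertex lies in $O(d^{k-1})$ edges of $\Gamma_{G'}(\sigma)$;}\\
\text{deleting an edge of $G'$ removes $O(d^{k-2})$ edges from $\Gamma_{G'}(\sigma)$.}
\end{gathered}
\end{equation}

\begin{Lemma}\label{overlap}
W.h.p. the degrees of $G$ are at most $2d$, and for all distant pairs $\sigma,\sigma'$,
\[
\theta\,\bigl|\Gamma_G(\sigma)\cap\Gamma_G(\sigma')\bigr|\le2n^{1-2\kappa}.
\]
\end{Lemma}

\begin{proof}
The degree bound follows from Chernoff's inequality. Fix a distant pair, sharing $j$ edges. Let $\psi(G)$ be the maximum of $|\Gamma_{G'}(\sigma)\cap\Gamma_{G'}(\sigma')|$ over the subgraphs $G'\subseteq G$ with degrees at most $2d$. Then
\[
\theta\,\ex[\psi]\le k\sum\theta^{|C\cup C'|},
\]
where the sum is over the circuits $(R,C)$ of $T_\sigma$ and $(R',C')$ of $T_{\sigma'}$ with $C\cap C'\neq\emptyset$. If $C\ne C'$, then one of these sets is not contained in the other. By Lemma \ref{circ}(a,b), such pairs contribute $O(d^k\rho)$. By Lemma \ref{circ}(a,c), the pairs with $C=C'$ contribute $O(d^{k-1}+n^{k-1}\theta^k+(j\theta)^k)$. Since $(j\theta)^k\le n^{-6\kappa}d^k$, we obtain $\theta\,\ex[\psi]\le n^{1-2\kappa}$.

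By \eqref{gammadeg}, changing one edge of $G$ changes $\psi$ by at most some $b=\Theta(d^{k-2})$. So the edge-exposure martingale of $\psi/b$ has increments at most $1$, and its conditional variances add up to at most $n^2\theta=nd$. For such a martingale, Freedman's inequality \cite{Fre} gives
\[
\pr\bigl(\psi\ge\ex[\psi]+bt\bigr)\le\exp\Bigl(-\frac{t^2}{2(nd+t)}\Bigr).
\]
Take $t=n^{1-2\kappa}/(b\theta)=n^{1+6\kappa+o(1)}$. The bound becomes $\exp(-n^{1+4\kappa+o(1)})$, which allows a union bound over the $(n!)^2$ pairs of orderings. Finally, when $G$ has degrees at most $2d$, the maximum defining $\psi$ is attained at $G'=G$.
\end{proof}

Set $K=24k^2(k+1)$. Call $\sigma$ {\it sparse\/} if, for every $J\subset T_\sigma$ with $|J|\le kn^{1-\kappa}$, the light circuits with $R\subseteq J$ use at most $K|J|$ different chords.

\begin{Lemma}\label{sparse}
Any given ordering is w.h.p. sparse.
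\end{Lemma}

\begin{proof}
Join two light circuits of $T_\sigma$ if they share a chord, and call the connected components clusters. Suppose that a cluster uses more than $k(k+1)$ chords. Then we can pick $k+2$ of its circuits in succession, so that each one after the first has a chord used by its predecessors and also a chord not used by them. By Lemma \ref{circ}(a,b), the expected number of such sequences is $O(d^k\rho^{k+1})=n^{-1/k+o(1)}$. So w.h.p. every cluster uses at most $k(k+1)$ chords.

In that case, a set $J$ of $j$ edges that violates sparseness supports $s=24kj=3j/\kappa$ light circuits with disjoint chord sets. For a fixed $J$, the expected number of light circuits with $R\subseteq J$ is
\[
m_J=O\Bigl(\sum_{l=2}^k(j\theta)^l\Bigr)=O\Bigl(j\sum_{l=2}^k\Bigl(\frac jn\Bigr)^{l-1}\frac{d^l}{n}\Bigr)=O\bigl(jn^{-\kappa}\log n\bigr).
\]
So the probability of $s$ disjoint ones is at most $m_J^s/s!\le(em_J/s)^s\le n^{-2j}$. There are at most $n^j$ sets $J$ of size $j$, and $\sum_{j\ge1}n^{-j}\to0$.
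\end{proof}

Let $\widehat D(\sigma)$ be the set of all chords of the light circuits of $T_\sigma$. In the next lemma $G$ is fixed and only $\sigma$ is random. Put $\nu=1/(2k^2K)$.

\begin{Lemma}\label{spread}
Suppose that the degrees of $G$ are at most $2d$, and let $\sigma$ be uniformly random. Then for every $B\subset\mathcal E$ with $|B|\le n^{1-\kappa}$,
\[
\pr\bigl(\sigma\text{ is sparse and }B\subseteq\widehat D(\sigma)\bigr)\le n^{-\nu|B|}.
\]
\end{Lemma}

\begin{proof}
Let $s=|B|\ge1$, and suppose that the event occurs. For each $e\in B$ choose a light circuit having $e$ as a chord. Let $J$ be the union of the sets $R$ of these circuits. Then $|J|\le ks$, so sparseness gives $|J|\ge s/K$. Go through $B$ in a fixed order, and keep only the circuits that add a new tour edge. We obtain edges $e_1,\dots,e_m$ of $B$, with $m\ge s/(kK)$, and closed alternating trails $(R_i,C_i)$ such that
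\[
e_i\in C_i\subseteq G,\qquad R_i\not\subseteq J_{i-1}:=R_1\cup\dots\cup R_{i-1},\qquad J_m\subseteq T_\sigma.
\]
We take a union bound over all such sequences in $K_n$ for which $J_m$ has degrees at most $2$. By \eqref{tourspread}, a given sequence has $J_m\subseteq T_\sigma$ with probability at most $\prod_i(6/n)^{|R_i\setminus J_{i-1}|}$.

Given $e_i$ and $J_{i-1}$, let us count the trails with $|R_i\setminus J_{i-1}|=a\ge1$. Delete one of the $a$ new edges; it is determined by the rest of the trail. Grow the rest from $e_i$ in both directions. Each further chord can be chosen in at most $2d$ ways, each edge of $J_{i-1}$ in at most $2$ ways, and each of the other $a-1$ new edges in at most $n$ ways. So there are $O(d^{k-1}n^{a-1})$ trails, and their total weight is $O(d^{k-1}/n)=O(\rho)$.

There are at most $2^s$ choices of $\{e_1,\dots,e_m\}$. So the probability is at most $2^s(O(\rho))^{s/(kK)}$, which is below $n^{-\nu s}$ because $\rho=n^{-1/k+o(1)}$.
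\end{proof}

\subsection{Planting a solution}

Define
\[
M=n!\,p_1^n\exp\bigl(-\mu-2n^{1-4\kappa}\bigr),\qquad M'=M\exp\bigl(-n^{1-\kappa/2}\bigr).
\]
By \eqref{mu}, $M'=n!\,p^ne^{-U(\bx)-o(n)}$, as required in \eqref{goal}. A {\it patch\/} for $\sigma$ is a pair $(A,B)$ such that
\[
A\subseteq F(\sigma),\qquad B\subseteq\widehat D(\sigma),\qquad|B|\le n^{1-\kappa},\qquad Z[A,B]\ge M'.
\]
Whether $\sigma$ has a patch depends only on $\sigma$ and the first-round system.

\begin{Lemma}\label{patch}
Let $\sigma$ be uniformly random and independent of $(H,Y)$. Then w.h.p. $\sigma$ has a patch.
\end{Lemma}

\begin{proof}
We alter the system so that $\sigma$ becomes a solution. We then show that the altered system has many other solutions, and that most of them need only a small part of the alteration.

{\bf (1)} {\it The alteration.} Let $H^*=H\cup F(\sigma)$. Fix a linear order of $\mathcal E$, and define the values $Y_e^*$ in this order. Let $t_e$ be the largest of $0$ and the numbers $y_\gamma-Y^*(C\setminus\{e\})$, over the regular and minor circuits of $T_\sigma$ whose last chord is $e$. If $Y_e\ge t_e$, set $Y^*_e=Y_e$. Otherwise draw $Y_e^*$ uniformly from $[t_e,\la]$, and put $e$ into a set $D$.

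By construction $\sigma$ solves $(H^*,Y^*)$, and $Y^*\ge Y$. Hence $G^*:=\{e:Y_e^*<k\tau\}$ satisfies $G^*\subseteq G\subseteq G^*\cup D$. Each $e\in D$ is the last chord of a circuit with $Y(C)<y_\gamma$. So $D\subseteq\widehat D(\sigma)$, and $|D|$ is at most the number $V$ of regular and minor circuits with $Y(C)<y_\gamma$. Put $\varphi_e=t_e/\la$. Then
\begin{equation}\label{phi}
\varphi_e\le\theta,\qquad\text{and}\qquad\varphi_e=0\ \text{ unless }e\in\Gamma_{G^*}(\sigma).
\end{equation}

Given $\sigma$ and the earlier steps, $e\in D$ with probability $\varphi_e$, and $Y_e^*$ is uniform on $[t_e,\la]$ whether or not $e\in D$. Moreover $t_e$ depends only on $\sigma$ and the earlier values of $Y^*$. Multiplying these conditional distributions, we obtain two facts.

(i) Given $\sigma$, the distribution of $(H^*,Y^*)$ has the following density with respect to that of $(H,Y)$: it is $p_1^{-n}\prod_e(1-\varphi_e)^{-1}$ at the systems solved by $\sigma$, and zero elsewhere.

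(ii) Given $(\sigma,H^*,Y^*)$, the events $\{e\in D\}$ are independent, with probabilities $\varphi_e$.

{\bf (2)} {\it The density is not too large.} By Lemma \ref{avoid}, the number of regular circuits counted by $V$ has mean $\mu$ and variance $O(n\log n)$. By Lemma \ref{circ}(a), the expected number of minor ones is $O(d^{k-1})$. Also $|D|-\sum_e\varphi_e$ is a sum of martingale differences, with second moment at most $\ex[|D|]=O(n\log n)$. Both $d^{k-1}$ and $(n\log n)^{1/2}$ are $o(n^{1-4\kappa})$. So by the Chebyshev and Markov inequalities, w.h.p.
\[
\sum_e\varphi_e\le\mu+\tfrac12n^{1-4\kappa}.
\]
Call this event $\mathcal T$. It is determined by $(\sigma,Y^*)$. We have $-\log(1-\varphi_e)\le(1+\theta)\varphi_e$, and $\theta\mu=O(d\log n)=o(n^{1-4\kappa})$. So on $\mathcal T$ the density in (i) is at most
\[
\Xi:=p_1^{-n}\exp\bigl(\mu+n^{1-4\kappa}\bigr).
\]

{\bf (3)} {\it Many distant solutions.} Write $Z=Z(H,Y)$ and $Z^*=Z(H^*,Y^*)$. By (i),
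\[
\pr(\mathcal T,\ Z^*<M)\le\frac{\Xi}{n!}\sum_{\sigma_0}\pr\bigl(\sigma_0\text{ solves }(H,Y),\ Z<M\bigr)=\frac{\Xi}{n!}\,\ex[Z;\,Z<M].
\]
This is at most $\Xi M/n!=\exp(-n^{1-4\kappa})$. Let $Z^*_{c}$ be the number of solutions of $(H^*,Y^*)$ close to $\sigma$. By (i) and Lemma \ref{pairs},
\[
\ex[Z^*_c;\,\mathcal T]\le\Xi\, n!\,p_1^{2n}\exp\bigl(-2\mu-\tfrac12n^{1-3\kappa}\bigr)=M\exp\bigl(3n^{1-4\kappa}-\tfrac12n^{1-3\kappa}\bigr)=o(M).
\]
So w.h.p. $(H^*,Y^*)$ has at least $M/2$ solutions distant from $\sigma$. In addition, w.h.p. $G^*$ has the two properties in Lemma \ref{overlap}, since they pass to subgraphs. Condition on a value of $(\sigma,H^*,Y^*)$ for which all this holds.

{\bf (4)} {\it Most distant solutions need little of $D$.} For a solution $\sigma'$ distant from $\sigma$, put
\[
A(\sigma')=F(\sigma)\cap F(\sigma'),\qquad B(\sigma')=D\cap\widehat D(\sigma').
\]
Then $|A(\sigma')|\le n^{1-3\kappa}$, and we claim that $\sigma'$ is counted by $Z[A(\sigma'),B(\sigma')]$. Clearly $F(\sigma')\subseteq H\cup A(\sigma')$. A circuit of $T_{\sigma'}$ that is below its threshold after the reset is light, and has no chord in $B(\sigma')$. So it has no chord in $D$, and $Y=Y^*$ on its chords. This is impossible, because $\sigma'$ solves $(H^*,Y^*)$.

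Let us bound the conditional expectation of $|B(\sigma')|$, using (ii). Suppose that $e$ is the only chord from $D$ in some light circuit of $T_{\sigma'}$. Then $e\in\Gamma_{G^*}(\sigma')$. By \eqref{phi}, the expected number of such $e$ is at most
\[
\theta\,\bigl|\Gamma_{G^*}(\sigma)\cap\Gamma_{G^*}(\sigma')\bigr|\le2n^{1-2\kappa}.
\]
Every other element of $B(\sigma')$ lies in a circuit of $T_{\sigma'}$ with at least two chords in $D$ and the rest in $G^*$. Traverse such a circuit so that its final edge is a chord from $D$. There are $n$ starting vertices, at most $2$ choices for each tour edge, and at most $2d$ choices for each chord from $G^*$. For a chord from $D$ leaving a given vertex $v$, the choices have total probability
\[
\sum_{e\ni v}\varphi_e=O(\theta d^{k-1})=O(\log n),
\]
by \eqref{gammadeg} and \eqref{phi}. At least one chord before the final one is of this kind. The final chord is determined by the rest, and it is in $D$ with probability at most $\theta$. So the expected number of these circuits is
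\[
O(n\cdot d^{k-2}\cdot\log n\cdot\theta)=O(d^{k-1}\log n)=o(n^{1-2\kappa}).
\]
Altogether the conditional expectation of $|B(\sigma')|$ is at most $3n^{1-2\kappa}$.

Hence the expected fraction of distant solutions with $|B(\sigma')|>n^{1-\kappa}$ is at most $3n^{-\kappa}$. So w.h.p. at least $M/4$ solutions $\sigma'$ have both $|A(\sigma')|$ and $|B(\sigma')|$ at most $n^{1-\kappa}$. There are only $\exp(O(n^{1-\kappa}\log n))$ pairs of sets that small. So one pair is shared by at least $M'$ solutions, and this pair is a patch for $\sigma$.
\end{proof}

\subsection{The second round}

A random subset $\Sigma$ of a finite set $\Omega$ is {\it $q$-spread\/} if $\pr(\Sigma_0\subseteq\Sigma)\le q^{|\Sigma_0|}$ for all $\Sigma_0\subseteq\Omega$. We need the following result of Frankston, Kahn, Narayanan and Park. It is \cite[Theorem 1.1]{FKNP}, combined with the easy fact that a family supporting a $q$-spread distribution has fractional expectation-threshold at most $q$.

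\begin{Lemma}\label{fknp}
There is an absolute constant $K_0$ with the following property. Let $\mathcal U$ be an increasing family of subsets of $\Omega$, $|\Omega|\ge2$, and suppose that some $q$-spread random set always belongs to $\mathcal U$. Select each element of $\Omega$ independently with probability $\min\{1,K_0q\log|\Omega|\}$. Then the selected set belongs to $\mathcal U$ with probability at least $1/2$.
\end{Lemma}

By Lemmas \ref{overlap}, \ref{sparse}, \ref{patch} and Markov's inequality, w.h.p. the first-round system has two properties: the degrees of $G$ are at most $2d$, and at least half of all orderings are sparse and have a patch. Fix such a system. For each of these orderings $\sigma$ fix a patch $(A_\sigma,B_\sigma)$.

Give every edge $g=\lfloor1/p\rfloor$ tokens. Let $\Omega$ consist of all labeled edges and all tokens, so that $\log|\Omega|=O(\log n)$. A set $\Sigma\subseteq\Omega$ determines the set $A$ of its labeled edges, and the set $B$ of edges having a token in $\Sigma$. Let $\mathcal U$ be the increasing family of those $\Sigma$ for which $Z[A,B]\ge M'$. We run the second round by selecting each element of $\Omega$ independently with probability $\zeta p$. An edge then enters $B$ with probability at most $g\zeta p\le\zeta$, as it should.

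Choose $\sigma$ uniformly among the sparse orderings that have a patch. Let $\Sigma$ consist of $A_\sigma$ and of one token for each edge of $B_\sigma$, the tokens being chosen uniformly and independently. Then $\Sigma\in\mathcal U$. Let $\Sigma_0\neq\emptyset$ consist of $a$ labeled edges and $b$ tokens. For $\Sigma_0\subseteq\Sigma$ to be possible, the labeled edges must lie on $a$ different edges, the tokens must belong to $b$ different edges, and $b\le n^{1-\kappa}$. In that case \eqref{tourspread} and Lemma \ref{spread} give
\[
\pr(\Sigma_0\subseteq\Sigma)\le2\min\bigl\{(6/n)^a,\,n^{-\nu b}\bigr\}\,g^{-b}\le2\bigl(6n^{\kappa-1}\bigr)^a\bigl(2pn^{-\kappa\nu}\bigr)^b,
\]
where we used $\min\{y,z\}\le y^{1-\kappa}z^{\kappa}$. Since $p\ge\delta n^{8\kappa-1}$, it follows that $\Sigma$ is $q$-spread with $q=4pn^{-\kappa\nu}$.

Now $m:=\lfloor\zeta p/(K_0q\log|\Omega|)\rfloor\to\infty$. The second-round set can be coupled so as to contain $m$ independent copies of the random set in Lemma \ref{fknp}. So it belongs to $\mathcal U$ with probability at least $1-2^{-m}$. This establishes \eqref{goal}, and with it Theorem \ref{main}. \qed

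\section{Likely number and lengths of $k$-optimal tours}

\subsection{$S_n$ and $\ex[S_n]$}

\begin{Theorem}\label{count}
For every fixed $k\ge2$, we have $\ex[S_n]=(c_k+o(1))^n(n!)^{1/k}$, and
\[
\Bigl(\frac{S_n}{(n!)^{1/k}}\Bigr)^{1/n}\longrightarrow c_k\quad\text{in probability}.
\]
\end{Theorem}

\begin{proof}
By Corollary \ref{upper} and Markov's inequality, it remains to prove the lower bound in probability. Take a bounded density $f$ with bounded support, and fix $\delta>0$. Choose $r$ so that $[0,r\delta]$ contains the support, and let $\pi_i=\int_{(i-1)\delta}^{i\delta}f$ for $i\in[r]$. By Jensen's inequality, $\mathcal H(\pi)+\log\delta\ge h(f)$.

Let $p=\delta u$ and $\eta=1/2$. Fix nonnegative integers $n_i=n\pi_i+O(1)$ adding up to $n$. Consider the vectors $\bx$ in which $ip$ occurs $n_i$ times, for each $i$. There are $e^{n\mathcal H(\pi)+o(n)}$ of them. For large $n$ they satisfy \eqref{range}, and by Minkowski's inequality
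\[
U(\bx)\le n\alpha\bigl(Q(f)^{1/k}+k\delta\bigr)^k+o(n).
\]
The expected fraction of these vectors for which the bound of Theorem \ref{main} fails is $o(1)$. So w.h.p. the bound holds for at least half of them. Different vectors count different orderings, and therefore w.h.p.
\[
2nS_n\ge n!\,u^n\exp\Bigl(n\Bigl[h(f)-\alpha\bigl(Q(f)^{1/k}+k\delta\bigr)^k\Bigr]-o(n)\Bigr).
\]
By the choice of $f$ and then of $\delta$, the expression in square brackets can be brought arbitrarily close to $\Lambda$. Now apply \eqref{stirling}.
\end{proof}

\subsection{$S_n(t)$, $W_n$ and the approximation ratio}

\begin{Theorem}\label{worst}
Fix $k\ge2$. For each $t\in(0,1)$, the following limits hold in probability:
\[
\frac{\log S_n(t)}{\log n!}\longrightarrow\frac{1-t^k}{k},\qquad\frac{W_n}{(n\log n)^{1/k}}\longrightarrow b_k.
\]
Furthermore,
\[
\frac{W_n/L_n}{(n\log n)^{1/k}}\longrightarrow\frac{b_k}{L^*}\quad\text{in probability and in mean}.
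\]
\end{Theorem}

\begin{proof}
Corollary \ref{upper} gives the upper bound for $S_n(t)$. It also shows that $\pr(W_n\ge t\ell_n)\le3e^{-n}$ for fixed $t>1$ and large $n$.

For the lower bounds let $t<t'<1$, and choose $r$ with $(1-1/r)t'\ge t$. Apply Theorem \ref{main} with $\eta=1-t'$, $\delta=1$, $p=\tau/r$ and $\bx=(\tau,\dots,\tau)$. Every tour counted has length at least $n(\tau-p)\ge t\ell_n$. Here $n!\,p^n=(n!)^{1/k+o(1)}$, and $U(\bx)=(t')^k\frac nk\log n$ by \eqref{elln}. So w.h.p.
\[
S_n(t)\ge(n!)^{(1-(t')^k)/k-o(1)}.
\]
Letting $t'\downarrow t$ proves the first limit. In particular $W_n\ge t\ell_n$ w.h.p. for each $t<1$, which completes the proof of the second.

The third limit, in probability, follows from W\"astlund's theorem \cite{Was}. Since $W_n\le n$ and $\pr(W_n\ge2\ell_n)\le3e^{-n}$, the fourth moment of $W_n/\ell_n$ is bounded. A given tour has length at most $z$ with probability at most $z^n/n!$. So $\pr(L_n\le z)\le z^n$, and the fourth moment of $1/L_n$ is bounded as well. By the Cauchy--Schwarz inequality, $W_n/(\ell_nL_n)$ has bounded second moment, and convergence in mean follows.
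\end{proof}

\subsection{The case $k=2$}

Let $I(\beta)=\int_0^\infty e^{-y^2/2-\beta y}\,dy$. The function
\[
\beta I(\beta)=\int_0^\infty e^{-y^2/(2\beta^2)-y}\,dy
\]
increases from $0$ to $1$ on $(0,\infty)$. From now on $\beta$ is the unique positive root of $2\beta I(\beta)=1$. Numerically, $\beta\approx0.6120$.

\begin{Theorem}\label{two}
Let $k=2$. Then
\[
c_2=\frac{e^{(\beta^2-1)/2}}{2\beta}\approx0.5976,
\]
and in particular $\ex[S_n]=o(\sqrt{n!})$. For fixed $\eta>0$, w.h.p. the fraction of $2$-optimal tours whose length differs from $\beta\sqrt n$ by more than $\eta\sqrt n$ is at most $e^{-\eta^2n/10}$.
\end{Theorem}

\begin{proof}
Let $f$ have first two moments $m_1$ and $m_2$. Since $\alpha=1/4$, we have $\alpha Q(f)=(m_2+m_1^2)/2$. Let $f_\beta(y)=e^{-y^2/2-\beta y}/I(\beta)$, $y\ge0$. The relative entropy of $f$ with respect to $f_\beta$ is nonnegative, that is, $h(f)\le\log I(\beta)+m_2/2+\beta m_1$. Therefore
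\begin{equation}\label{gibbs}
\Phi(f)\le\log I(\beta)+\frac{\beta^2}2-\frac{(m_1-\beta)^2}2.
\end{equation}
As $\int_0^\infty(y+\beta)e^{-y^2/2-\beta y}\,dy=1$, the mean of $f_\beta$ is $1/I(\beta)-\beta=\beta$. So $\Phi$ tends to $\log I(\beta)+\beta^2/2$ along the normalized truncations of $f_\beta$. Hence $\Lambda=\beta^2/2-\log(2\beta)$, which gives the value of $c_2$.

For the last claim apply Lemma \ref{types}, with $\eps$ small in terms of $\eta$. On $\mathcal G_n$, consider a $2$-optimal ordering whose length differs from $\beta\sqrt n$ by more than $\eta\sqrt n$. By \eqref{round}, its type $\pi$ is such that the mean of $g_\pi$ differs from $\beta$ by at least $\eta/2$. By \eqref{gibbs}, $\Phi(g_\pi)\le\Lambda-\eta^2/8$. So the expected number of these orderings on $\mathcal G_n$ is at most
\[
n!\,u^n\exp\bigl(n[\Lambda-\eta^2/9]\bigr)+e^{-n}.
\]
Markov's inequality, \eqref{stirling} and the lower bound of Theorem \ref{count} finish the proof.
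\end{proof}

{\bf Note.} The conjecture of Manthey and van Rhijn does not depend on the numerical value of $\beta$. It already follows from Corollary \ref{upper} and the inequality $c_2\le b_2=2^{-1/2}$.

\end{document}
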